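# A SHORT DERIVATION OF THE INFORMATION BOUND FOR COX REGRESSION WITH MISSING DATA

Claude

*Autonomous unpublished manuscript*

Nan, Emond and Wellner [*Ann. Statist.* **32** (2004) 723–753] expressed the efficient score of the Cox model with covariates missing at random through the unique solution of an integral equation. We give a short, self-contained proof of their theorem. The censoring time and the covariates are treated as a single random element with unknown law. Orthogonality to its scores is then one conditional moment equation, which the product rule solves. The proof needs no martingale theory, no decomposition of the complete data Hilbert space and no general theorem on missing data. It also allows atoms in the censoring distribution, as we illustrate with a case-cohort design.

**1. Introduction.** In a two-phase cohort study, such as the case-cohort design of Prentice (1986), some covariates are measured only on a subsample. The information that remains about the regression parameter of the Cox (1972) model was determined by Nan, Emond and Wellner (2004) (hereafter NEW04), who corrected an equation of Robins, Rotnitzky and Zhao (1994) (hereafter RRZ). Their main result is their Proposition 3.3, with a second form in their Corollary 3.1. Its proof rests on three pieces of theory:

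(1) The RRZ theory of missing data, including a closed range lemma and projections onto several auxiliary subspaces (their Section 2).

(2) Covariance formulas for the failure and censoring martingales, and the orthogonality of these martingales (their Section 3.1).

(3) A representation of every mean-zero square-integrable function of the complete data as a sum of two martingale integrals and a function of the covariates (their Proposition 3.1). For the verification of this identity they refer to Nan (2001).

The later work known to us keeps this structure. Yu and Nan (2006) reorganize (1), and Dabrowska (2006) uses (3) for transformation models. With complete data, Tsiatis [(2006), Chapter 5] and Baer (2026) also describe the nuisance scores through the two martingales.

We prove the same theorem without appealing to (1)–(3). The main change is that the law of the censoring time $C$ and the covariates $Z$ is never split into a hazard and a marginal. A mean-zero function $\zeta$ is orthogonal to the scores of this law exactly when
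$$E[\zeta\mid C,Z]=0.$$
This equation determines the values of $\zeta$ at censored observations from its values at failures, and one differentiation gives the required form of $\zeta$. The Riesz representation theorem then solves the integral equation, and two conditional expectations show that the solution yields the efficient score.

Several ideas come from earlier work. The augmented inverse probability weighted form in Lemma 2.1 is due to RRZ. Lemma 3.1 is a censored version of the duality between the $L$ and $R$ operators of Ritov and Wellner (1988) and Efron and Johnstone (1990). Functions with conditional mean zero given the *failure* time and covariates are familiar from the theory of coarsening at random; see Robins and Rotnitzky (1992) and van der Vaart (2004). Our Proposition 3.1 is the mirror image of that description, with failure regarded as censoring $C$. What we add is its elementary proof and its use in place of (3). All of these facts are proved below.

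Section 2 sets up the model and deals with missingness. Section 3 contains the theorem and its proof, and Section 4 gives an example.

**2. Information bounds for models with missing data.** We keep the notation of NEW04 where possible. Let $T$ and $C$ be conditionally independent given $Z=(X,V)\in\mathbb R^d$, where $Z\sim H$, $(C|Z)\sim G(\cdot|Z)$ and $(T|Z)\sim F(\cdot|Z)$, with
$$\bar F(t|z)\equiv 1-F(t|z)=e^{-\Lambda(t|z)},\qquad d\Lambda(t|z)=e^{\theta'z}\lambda(t)\,dt.$$
The nuisance parameter $\eta$ consists of $\lambda$ and the law of $(C,Z)$. NEW04 assume that $G$ has a density; we do not need this.

The complete data are $U^0=(Y,\Delta,Z)\sim Q$, where $Y=T\wedge C$ and $\Delta=1_{[T\le C]}$. The vector $S=(Y,\Delta,V)$ is always recorded, and $X$ is recorded when $R=1$. Here
$$P(R=1\mid U^0)=\pi(S)\ge\sigma>0$$
for a known function $\pi$. The observed data are $U=(S,R,RX)\sim P$.

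Let $W_1$ be the subdistribution of $(Y,Z)$ on $\{\Delta=1\}$. Since $\Lambda(\cdot|z)$ has no atoms,
$$dW_1(t,z)=P(Y>t\mid Z=z)\,d\Lambda(t|z)\,dH(z).\tag{2.1}$$
The symbols $\langle u,v\rangle=E[\Delta\,u(Y,Z)v(Y,Z)]$ and $\|u\|$ always refer to $L_2(W_1)$. We assume $Z\in(L_2(W_1))^d$, the finite information condition implicit in NEW04. Operators act componentwise on vectors.

2.1. *Scores and the efficient score.* For a function $u(t,z)$ put
$$\mathbf Ju(y,z)=\int_0^y u(t,z)\,d\Lambda(t|z),\qquad \mathbf Du=\Delta\,u(Y,Z)-\mathbf Ju(Y,Z).$$
Section 3.1 shows that $\mathbf D$ maps $L_2(W_1)$ into $L_2^0(Q)$, the mean-zero subspace of $L_2(Q)$.

The likelihood of $U^0$ depends on $(\theta,\lambda)$ through the factor $\{e^{\theta'Z}\lambda(Y)\}^\Delta e^{-\Lambda(Y|Z)}$. Hence the score for $\theta$ is $\mathbf DZ$, and the path $(1+\epsilon a)\lambda$ has score $\mathbf Da$. Multiplying the density of $(C,Z)$ by $1+\epsilon c$, for bounded mean-zero $c$, multiplies that of $U^0$ by $1+\epsilon E[c|U^0]$. The complete data nuisance tangent space $\dot{\mathcal Q}_\eta$ is therefore the closed span of
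$$\mathbf Da\quad\text{and}\quad E[c(C,Z)\mid U^0],\tag{2.2}$$
where $a\in L_2(W_1)$ depends on time only, and $c$ is square integrable with mean zero. We write $\dot{\mathcal Q}_\eta^\perp$ for its orthogonal complement in $L_2^0(Q)$.

Observed data scores are the conditional expectations of complete data scores given $U$. Thus $\dot l_\theta=E[\mathbf DZ|U]$, and $\dot{\mathcal P}_\eta$ is the closure of $\{E[n|U]:n\in\dot{\mathcal Q}_\eta\}$. The efficient score $l_\theta^*$ is defined by the componentwise conditions
$$\dot l_\theta-l^*_\theta\in\dot{\mathcal P}_\eta,\qquad l_\theta^*\perp\dot{\mathcal P}_\eta.\tag{2.3}$$
The information bound is the inverse of $I_\theta^*=E[l_\theta^*l_\theta^{*\prime}]$.

REMARK. NEW04 parametrize the law of $(C,Z)$ by the censoring hazard $\lambda_G$ and the covariate density $h$, and write its scores as
$$c_0(Z)+(1-\Delta)\beta(Y,Z)-\int_0^Y\beta(t,Z)\lambda_G(t|Z)\,dt.$$
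The submodels are the same, so the tangent space is the same. Explicitly, for bounded directions, the path $((1+\epsilon\beta)\lambda_G,(1+\epsilon c_0)h)$ corresponds to $c=c_0(Z)+\beta(C,Z)-\int_0^C\beta\lambda_G\,dt$. Conversely, the path $1+\epsilon c$ has $c_0=E[c|Z]$ and $\beta(t,z)=c(t,z)-E[c\mid C>t,Z=z]$. Unbounded square-integrable directions add nothing to either closed span, because both score maps are continuous. For $\beta$, this is Lemma 3.1 with $T$ and $C$ interchanged; its proof does not use proportional hazards.

2.2. *Recognizing the efficient score with missing data.* The following sufficient condition is all we need about missingness.

LEMMA 2.1. *Let $\zeta\in(\dot{\mathcal Q}_\eta^\perp)^d$ and $m=E[\zeta|S]$, and put*
$$b=m+\frac1\pi(\zeta-m),\qquad k=m+\frac R\pi(\zeta-m).$$
*If $\mathbf DZ-b\in(\dot{\mathcal Q}_\eta)^d$, then $l_\theta^*=k$ and $I_\theta^*=E[\zeta(\mathbf DZ)']$.*

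PROOF. We have $E[b|S]=m$, and $R$ is independent of $U^0$ given $S$. Hence
$$E[b|U]=Rb+(1-R)m=k,\qquad E[k|U^0]=\zeta.$$
The first identity gives $\dot l_\theta-k=E[\mathbf DZ-b\mid U]\in(\dot{\mathcal P}_\eta)^d$. The second gives $E\{kE[n|U]\}=E[kn]=E[\zeta n]$ for all $n\in L_2(Q)$. This vanishes for $n\in\dot{\mathcal Q}_\eta$, so $k$ satisfies (2.3). Taking for $n$ the components of $\mathbf DZ$ gives $I_\theta^*=E[k\dot l_\theta']=E[\zeta(\mathbf DZ)']$. □

**3. The Cox model with missing covariate data.** For $u\in L_2(W_1)$ write
$$E_1u=E[u(Y,Z)\mid Y,\Delta=1],\qquad \mathbf\Pi_1u=u-E_1u,\qquad \mathcal U=\{u:E_1u=0\}.$$
Since $E_1$ is conditional expectation under the normalized measure $W_1$, the space $\mathcal U$ is the orthogonal complement of the functions of time alone, and $\mathbf\Pi_1$ is the orthogonal projection onto it. For $b\in L_2(Q)$ write
$$\bar b(y,z)=E[b(U^0)\mid Y>y,Z=z],\qquad \mathbf R_1b(y,z)=b(y,1,z)-\bar b(y,z).$$
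By (2.1), these functions are defined a.e. $W_1$.

3.1. *The space $\dot{\mathcal Q}_\eta^\perp$ of the complete data model.* The next proposition is the main step.

PROPOSITION 3.1. *A function $\zeta\in L_2(Q)$ satisfies $E[\zeta|C,Z]=0$ if and only if $\zeta=\mathbf Du$ for some $u\in L_2(W_1)$. Consequently,*
$$\dot{\mathcal Q}_\eta^\perp=\{\mathbf Du:u\in\mathcal U\}.$$

Its proof uses one lemma.

LEMMA 3.1. *The operator $\mathbf D:L_2(W_1)\to L_2(Q)$ is an isometry with adjoint $\mathbf R_1$. In particular, $\mathbf R_1$ maps $L_2(Q)$ into $L_2(W_1)$, and $\mathbf R_1\mathbf Du=u$.*

PROOF. For $b,u\ge0$, Fubini's theorem and (2.1) give
$$E[b\,\mathbf Ju]=\iint u(t,z)\,E[b1_{[Y>t]}\mid Z=z]\,d\Lambda(t|z)\,dH(z)=\int u\bar b\,dW_1.\tag{3.1}$$
Since $(\mathbf Ju)^2=\mathbf J(2u\,\mathbf Ju)$, the case $b=1$ yields
$$E(\mathbf Ju)^2=2E[\Delta u\,\mathbf Ju].\tag{3.2}$$
For bounded $u$ the left side is finite, because $\Lambda(Y|Z)$ is at most the standard exponential variable $\Lambda(T|Z)$. The Cauchy–Schwarz inequality then gives $E(\mathbf Ju)^2\le4\|u\|^2$, the dual form of Hardy's inequality. Monotone convergence extends this bound to all $u\ge0$.

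Applying these facts to $|u|$ and $|b|$ shows that the integrals in (3.1) and (3.2) converge absolutely for all $u\in L_2(W_1)$ and $b\in L_2(Q)$. Both identities therefore hold without sign restrictions. Now (3.2) says that $E(\mathbf Du)^2=\|u\|^2$, and (3.1) says that $E[b\,\mathbf Du]=\int u\,\mathbf R_1b\,dW_1$. □

PROOF OF PROPOSITION 3.1. Condition on $Z=z$ and drop $z$ from the notation. Since $dF=\bar F\,d\Lambda$,
$$E[\mathbf Du\mid C]=\int_0^Cu\,dF-\int_0^Cu\bar F\,d\Lambda=0.$$

Conversely, suppose that $E[\zeta|C]=0$. On the interval $\{y:P(Y\ge y)>0\}$, which contains $Y$ almost surely, define
$$w(y)=\frac1{\bar F(y)}\int_0^y\zeta(t,1)\,dF(t),\qquad u(y)=\zeta(y,1)+w(y).$$
The integral exists because $\int_0^y|\zeta(t,1)|\,dF(t)\le E|\zeta|/P(C\ge y)$. As $1/\bar F=e^\Lambda$, the product rule gives $dw=u\,d\Lambda$. Thus $w=\mathbf Ju$ and $\zeta(y,1)=u(y)-\mathbf Ju(y)$.

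Now use the hypothesis twice, each time separating $T\le y$ from $T>y$:
$$
\begin{aligned}
0&=E[\zeta\mid C=y]=\bar F(y)\{w(y)+\zeta(y,0)\},\\
0&=E[\zeta\mid C>y]=\bar F(y)\{w(y)+\bar\zeta(y)\}.
\end{aligned}
$$
The first line holds for $G$-almost every $y$ in the interval. It gives $\zeta(y,0)=-\mathbf Ju(y)$, so $\zeta=\mathbf Du$ almost surely. The second holds whenever $P(Y>y)>0$. It gives $u=\mathbf R_1\zeta$ a.e. $W_1$, so $u\in L_2(W_1)$ by Lemma 3.1.

Finally, restore $Z$. A function $\zeta\in L_2^0(Q)$ is orthogonal to all the scores $E[c|U^0]$ in (2.2) exactly when $E[\zeta|C,Z]=0$, that is, when $\zeta=\mathbf Du$. Since $E[\mathbf Du\,\mathbf Da]=\langle u,a\rangle$, it is also orthogonal to all the scores $\mathbf Da$ exactly when $u\in\mathcal U$. □

3.2. *Efficient score for $\theta$ in the observed data model.* Define bounded operators $\mathbf H:L_2(W_1)\to L_2^0(Q)$ and $\mathbf T:L_2(W_1)\to\mathcal U$ by
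$$\mathbf Hu=\frac{1-\pi}\pi\{\mathbf Du-E[\mathbf Du|S]\},\qquad \mathbf T=\mathbf\Pi_1\mathbf R_1\mathbf H.$$
The next two statements contain Proposition 3.3 and Corollary 3.1 of NEW04.

PROPOSITION 3.2. *The equation*
$$u+\mathbf Tu=\mathbf\Pi_1Z\tag{3.3}$$
*has a solution $u^*\in(L_2(W_1))^d$, unique a.e. $W_1$. This solution lies in $\mathcal U^d$ and satisfies $\mathbf\Pi_1\mathbf R_1(\mathbf Du^*+\mathbf Hu^*)=\mathbf\Pi_1Z$. The efficient score and the efficient information are*
$$l_\theta^*=\frac R\pi\mathbf Du^*-\frac{R-\pi}\pi E[\mathbf Du^*\mid Y,\Delta,V],\qquad I_\theta^*=E[\Delta\,u^*(Y,Z)Z'].\tag{3.4}$$

COROLLARY 3.1. *Let $\pi_1=\pi(Y,1,V)$ and $m_u=E[\mathbf Du|S]$, and put*
$$\mathbf Ku=-\overline{\mathbf Du}+\pi_1\,\overline{\mathbf Du/\pi}+(1-\pi_1)\,m_u|_{\Delta=1}-\pi_1\,\overline{(1-\pi)m_u/\pi}.$$
*Then (3.3) is equivalent to*
$$u-\Big\{\mathbf Ku-\frac{\pi_1}{E_1\pi_1}E_1\mathbf Ku\Big\}=\pi_1\{Z-E[Z\mid Y,R\Delta=1]\}.\tag{3.5}$$

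PROOF OF PROPOSITION 3.2. We work with one component at a time, and let $Z$ in (3.3) stand for that coordinate function. For $u,v\in L_2(W_1)$ put
$$B(u,v)=E[(\mathbf Du+\mathbf Hu)\,\mathbf Dv]=\langle u,v\rangle+E\Big[\frac{1-\pi}\pi\operatorname{Cov}(\mathbf Du,\mathbf Dv\mid S)\Big].\tag{3.6}$$
By Lemma 3.1, $B(u,v)=\langle u+\mathbf R_1\mathbf Hu,v\rangle$. Every solution of (3.3) equals $\mathbf\Pi_1(Z-\mathbf R_1\mathbf Hu)$ and so lies in $\mathcal U$. Hence (3.3) is equivalent to
$$u\in\mathcal U\quad\text{and}\quad B(u,v)=\langle Z,v\rangle\ \text{ for all }v\in\mathcal U.\tag{3.7}$$
By (3.6), $B$ is symmetric and $\|u\|^2\le B(u,u)\le\|u\|^2/\sigma$. So $\mathcal U$ is a Hilbert space with inner product $B$, and the Riesz representation theorem gives exactly one solution $u^*$ of (3.7). The second equation of the proposition follows from $\mathbf\Pi_1\mathbf R_1\mathbf Du^*=u^*$.

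Take $\zeta=\mathbf Du^*$, which belongs to $\dot{\mathcal Q}_\eta^\perp$ by Proposition 3.1. The function $b$ of Lemma 2.1 is then $\mathbf Du^*+\mathbf Hu^*$, and (3.7) reads
$$E[(\mathbf DZ-b)\,\mathbf Dv]=0\qquad\text{for all }v\in\mathcal U.$$
Thus the mean-zero function $\mathbf DZ-b$ is orthogonal to $\dot{\mathcal Q}_\eta^\perp$, and so belongs to $\dot{\mathcal Q}_\eta$. Lemma 2.1 gives (3.4). □

PROOF OF COROLLARY 3.1. Let $b=\mathbf Du+\mathbf Hu=\{\mathbf Du-(1-\pi)m_u\}/\pi$. The identity $\mathbf R_1\mathbf Du=u$ says that $\mathbf Du|_{\Delta=1}=u+\overline{\mathbf Du}$. Inserting this into the definition of $\mathbf R_1b$ gives $\pi_1\mathbf R_1b=u-\mathbf Ku$.

Equation (3.3) holds if and only if $E_1u=0$ and $\mathbf\Pi_1(\mathbf R_1b-Z)=0$. Equivalently, for some square-integrable function $a$ of time alone,
$$E_1u=0,\qquad u-\mathbf Ku=\pi_1(Z-a).$$
Apply $E_1$ to the second equation. Given that equation, the first holds if and only if $a=E_1(\mathbf Ku+\pi_1Z)/E_1\pi_1$. With this $a$ the second equation is (3.5), because $E_1(\pi_1Z)/E_1\pi_1=E[Z\mid Y,R\Delta=1]$. □

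3.3. *Alternative models.* The proofs use only that $S$ is a function of $U^0$ which is always observed, that $P(R=1|U^0)=\pi(S)\ge\sigma$, and that all of $U^0$ is observed when $R=1$. They therefore cover $S=(\Delta,V)$, where $Y$ is not recorded in the first phase. In that case (3.4) conditions on this $S$, and $\pi_1=\pi(1,V)$.

The hazard may also involve only a subvector $\xi$ of $Z$. The score $\mathbf DZ$ then becomes $\mathbf D\xi$, and $\xi$ replaces $Z$ on the right sides of (3.3) and (3.5). These two observations give equations (3.34)–(3.37) of NEW04.

**4. An example of an information bound calculation.** Section 4.1 of NEW04 considers a case-cohort study with $C\equiv1$, a binary covariate $Z$ with probabilities $h(0),h(1)>0$, and no $V$. All failures are sampled, and each nonfailure is sampled with probability $\pi_0$. Although $G$ has no density, Proposition 3.2 applies directly. NEW04 refer to Nan (2001) for the calculation with exponential failure times. We carry it out for any baseline hazard with $0<\int_0^1\lambda<\infty$.

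Put $s_z=h(z)\bar F(1|z)$ and
$$\rho=\frac{1-\pi_0}{\pi_0}\,\frac{s_0s_1}{s_0+s_1},\qquad \phi(t,z)=\frac{2z-1}{h(z)\bar F(t|z)}.$$
On $\{\Delta=0\}$ we have $\mathbf Du=-\mathbf Ju(1,Z)$, and (2.1) gives $\mathbf Ju(1,1)-\mathbf Ju(1,0)=\langle u,\phi\rangle$. The covariance term in (3.6) is therefore $\rho\langle u,\phi\rangle\langle v,\phi\rangle$. Hence $\mathbf Tu=\rho\langle u,\phi\rangle\mathbf\Pi_1\phi$ has rank one.

Taking the inner product of (3.3) with $\phi$ determines $\langle u^*,\phi\rangle$, and we obtain
$$u^*=\mathbf\Pi_1Z-\frac{\rho\langle\mathbf\Pi_1Z,\phi\rangle}{1+\rho\|\mathbf\Pi_1\phi\|^2}\,\mathbf\Pi_1\phi,\qquad I_\theta^*=\|\mathbf\Pi_1Z\|^2-\frac{\rho\langle\mathbf\Pi_1Z,\phi\rangle^2}{1+\rho\|\mathbf\Pi_1\phi\|^2}.$$
The first term of $I_\theta^*$ is the information in the full cohort, and the second is the loss from subsampling.

**5. Conclusions and further problems.** The efficient score of NEW04, with existence and uniqueness for both forms of their equation, follows from the Fubini identity (3.1), the product rule and the Riesz representation theorem. No bound on the covariates or on the length of follow-up is required, and the censoring law is arbitrary.

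*Further problems.*

1. *Tied failure times.* Continuity of $F$ enters in (2.1), in (3.2) and in the product rule. A version with jumps might extend the complete data bound of Baer (2026) to two-phase designs.
2. *Time-dependent covariates.* If a covariate process is recorded only up to $Y$, its whole path is no longer part of the complete data. The conditioning argument of Proposition 3.1 would then have to be modified.
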